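\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Nrm}{\mathsf N}
\newcommand{\h}{\mathsf h}
\newcommand{\cU}{\mathcal U}
\newcommand{\YU}{Y^{\mathcal U}}
\DeclareMathOperator{\Th}{Th}

\title{\bfseries A short proof of NIP for an unstable\\ renorming of Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $Y$ be the real space $\ell_2\oplus\ell_2$ normed by
$(\|u\|_2^2+\|v\|_2^2+\sup_{i<j}|u_i+v_j|^2)^{1/2}$. We give a short proof
of the theorem of Khanaki and Poitevin that the complete theory of $Y$ is
NIP. In an ultrapower of $Y$ we complete the coordinate vectors to an
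orthonormal basis. The value of a formula at finite rational combinations
of basis vectors depends only on the coefficients and on an order pattern.
The pigeonhole principle and the monotone subsequence theorem then exclude
an uncountable shattered family.
\end{abstract}

\section{Introduction and preliminaries}

\subsection{Introduction}
The Banach space $Y$ is a quadratic variant of Bollob\'as's unstable
renorming of $\ell_2$. Poitevin showed that its norm formula is NIP in
$\Th(Y)$ \cite[Theorem~1.1]{P}, and Khanaki and Poitevin extended this to
all formulas of the pure Banach language \cite[Theorem~2.8]{KP}. We give a
short self-contained proof of their theorem (Theorem~\ref{thm:main}). Their
classification of the separable models is neither used nor reproved here.

Let $\mathbb N=\{1,2,\dots\}$. For $z=(u,v)$ in the real space
$\ell_2(\mathbb N)\oplus\ell_2(\mathbb N)$ put
\[
 \h(z)=\bigl(\|u\|_2^2+\|v\|_2^2\bigr)^{1/2},\qquad
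 q(z)=\sup_{i<j}|u_i+v_j|.
\]
Then $q\le\sqrt2\,\h$, and $Y$ is this space with the norm
\begin{equation}\label{eq:norm}
 \Nrm=(\h^2+q^2)^{1/2},\qquad \h\le\Nrm\le\sqrt3\,\h .
\end{equation}

The proof in \cite{KP} counts patterns in $Y$. It interprets $Y$ in an
auxiliary structure, and describes types there by means of an
Ehrenfeucht--Fra\"iss\'e game and the Keisler--Shelah theorem. It then
approximates each formula uniformly in terms of large coefficients,
truncated gaps between their indices, and Gram matrices. Polynomial bounds
for gap configurations and for nets of inner products complete the argument
\cite[Lemmas~1.1 and~2.1--2.6, Proposition~2.7]{KP}. As reported there,
Lupini uses a similar scheme to prove NIP for a renorming indexed by a
dense order \cite[Theorems~9.4 and~9.5]{L}. Gram matrices are needed
because a vector can have large norm and no large coefficient.

We work in one ultrapower of $Y$ and make three changes. First, we complete
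the coordinate vectors to an orthonormal basis, in an arbitrary way. Every
vector is then close in norm to a finite rational combination of basis
vectors, so Gram matrices and nets play no part. Second, we move each
$\mathbb Z$-block of indices as a whole. The blocks are densely ordered, so
there are no gaps to compare (Lemma~\ref{lem:invariance}). Third, we
shatter an uncountable family. The pigeonhole principle then takes the
place of the uniform approximation and of the counting
(Proposition~\ref{prop:constant}). The polynomial bound of
\cite[Proposition~2.7]{KP} follows afterwards, and the proof also applies
to Bollob\'as's original norms (Corollaries~\ref{cor:count}
and~\ref{cor:additive}).

Several ingredients are borrowed, although we prove them again. The formula
for $q$ in an ultrapower and the idea of relabeling coordinates appear in
\cite[Lemma~3.6 and its proof]{KP}. The transfer of finite shattered
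families to $Y$, and from there to an ultrapower, is standard and follows
\cite[Lemma~2.3]{P}. The block structure of nonstandard integers
\cite[Chapter~6]{Kaye} and the back-and-forth method
\cite[Section~3.2]{Hodges} are classical. Sorting elements by a term and an
order pattern is the usual way to analyze Ehrenfeucht--Mostowski models
\cite{EM,Morley}, and the last step is the familiar alternation argument
for NIP \cite[Lemma~5.4]{BY}.

\subsection{Logical conventions}
The pure Banach language has a sort $B_R$ for the closed ball of each
rational radius $R\ge0$. Its terms are rational linear combinations of
variables, and its atomic formulas are norms of terms. Formulas are built
from these by continuous connectives and by $\sup$ and $\inf$ over sorts. A
tuple substituted in a formula is always assumed to lie in the appropriate
sorts.

For an ultrafilter $\cU$ on a set $\Lambda$, the ultrapower $\YU$ is the
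Banach space of bounded families $(z_\lambda)_{\lambda\in\Lambda}$ in $Y$,
modulo those that tend to zero along $\cU$. The class $[z_\lambda]$ has
norm $\lim_{\cU}\Nrm(z_\lambda)$. We need two facts from continuous logic.
Every formula $\psi$ is uniformly continuous on its sorts
\cite[Theorem~3.5]{BBHU}, and \L o\'s's theorem
\cite[Theorem~5.4]{BBHU} states that
$\psi^{\YU}([\bar z_\lambda])=\lim_{\cU}\psi^Y(\bar z_\lambda)$.

Fix a formula $\varphi(\bar x;\bar y)$ and reals $r<s$. A family
$(\bar a_\gamma)_{\gamma\in\Gamma}$ in a model $M$ is
\emph{$(r,s)$-shattered} if every $W\subseteq\Gamma$ has a \emph{witness},
that is, a tuple $\bar b_W$ in $M$ with
\begin{equation}\label{eq:witness}
 \varphi(\bar a_\gamma;\bar b_W)\ge s\quad(\gamma\in W),\qquad
 \varphi(\bar a_\gamma;\bar b_W)\le r\quad(\gamma\notin W).
\end{equation}
A theory is \emph{NIP} if, for all $\varphi$ and $r<s$, the sizes of the
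finite $(r,s)$-shattered families in its models are bounded.

\section{NIP from a basis of the ultrapower}

\subsection{Coordinates and blocks}
Let $\cU$ be any ultrafilter, and let $I=\mathbb N^{\cU}$ be the ordered
ultrapower of $\mathbb N$. Define $\h$, its inner product, and $q$ on $\YU$
by taking limits along $\cU$. Then \eqref{eq:norm} holds in $\YU$. In
particular $(\YU,\h)$ is a Hilbert space. Let $e_1,e_2,\dots$ be the unit
vectors of $\ell_2(\mathbb N)$, and for $i=[i_\lambda]\in I$ put
\[
 E_i=[(e_{i_\lambda},0)],\qquad F_i=[(0,e_{i_\lambda})].
\]
These vectors form an orthonormal family.

Two points of $I$ lie in the same \emph{block} if they differ by a standard
integer. Blocks are convex. The first block is $\mathbb N$, and every other
block has order type $\mathbb Z$. Let $L$ be the ordered set of these other
blocks, possibly empty.

\begin{lemma}[The seminorm and the block order]\label{lem:ultrapower}
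The order $L$ is dense and has no endpoints. For every $z\in\YU$,
\begin{equation}\label{eq:q}
 q(z)=\sup_{i<j\text{ in }I}|\langle z,E_i+F_j\rangle|.
\end{equation}
\end{lemma}
\begin{proof}
If $i<j$ lie in different blocks, then the block of
$\lfloor(i+j)/2\rfloor$ lies strictly between theirs. So $L$ is dense, and
the case $i=1$ shows that it has no least point. If $j$ is nonstandard,
then $2j$ lies in a later block, so $L$ has no greatest point.

Let $z=[z_\lambda]$. If $i<j$, then $i_\lambda<j_\lambda$ for $\cU$-almost
all $\lambda$, so $|\langle z,E_i+F_j\rangle|\le q(z)$. Given $\eta>0$,
choose for each $\lambda$ a pair $i_\lambda<j_\lambda$ that attains
$q(z_\lambda)$ to within $\eta$. The resulting pair $i<j$ attains $q(z)$ to
within $\eta$.
\end{proof}

By choosing an origin in each block of $L$, we identify
\[
 I=(\{0\}\times\mathbb N)\cup(L\times\mathbb Z),
\]
ordered lexicographically with $0$ below $L$. Complete the family of all
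$E_i$ and $F_i$ to an orthonormal basis of $(\YU,\h)$ by adding vectors
$G_t$, for $t$ in some set $X$. Give $X$ any linear order, and form the
ordered sum
\[
 T=\{0\}+L+X .
\]
We call the elements of $T$ \emph{sites}, and the three summands its
\emph{parts}. Every basis vector has one of the forms $E_{(t,c)}$,
$F_{(t,c)}$, $G_t$, with $t\in T$ and $c\in\mathbb Z$. We call $t$ its
site.

For finite $S\subseteq T$, let $D_S$ be the set of finite rational
combinations of basis vectors with sites in $S$. The union $D$ of the sets
$D_S$ is dense in $\YU$ for $\h$, hence for $\Nrm$. Since $0\in D$ and a
ball of positive radius is the closure of its interior, $D\cap B_R$ is
dense in $B_R$ for every $R$.

\subsection{Invariance of formula values}
A \emph{move} is a bijection $g:S\to S'$ between finite subsets of $T$ that
keeps each site in its own part and is increasing on $S\cap L$. It induces
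a $\mathbb Q$-linear bijection $\hat g:D_S\to D_{S'}$ by
\[
 \hat gE_{(t,c)}=E_{(g(t),c)},\qquad
 \hat gF_{(t,c)}=F_{(g(t),c)},\qquad
 \hat gG_t=G_{g(t)}.
\]
The inverse of a move is a move, and it induces $\hat g^{-1}$.

\begin{lemma}[Moves preserve formulas]\label{lem:invariance}
Let $g:S\to S'$ be a move.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=3em]
\item The move $g$ extends to a move on any finite set of sites
containing $S$.
\item The map $\hat g$ preserves $\Nrm$.
\item In $\YU$ we have $\psi(\hat g\bar z)=\psi(\bar z)$ for every formula
$\psi$ and every tuple $\bar z$ from $D_S$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), it suffices to add one site $t\notin S$. If $t=0$, fix it. If
$t\in L$, a suitable image exists because $L$ is dense without endpoints.
If $t\in X$, use any point of $X\setminus S'$. There is one because the
finite sets $S\cap X$ and $S'\cap X$ have the same size.

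For (b), note that $\hat g$ sends distinct basis vectors to distinct basis
vectors, so it preserves inner products and $\h$. Let $z\in D_S$ and let
$i<j$ in $I$. By (a), extend $g$ to the sites of $E_i$ and $F_j$, which
does not change $\hat gz$. Then $\hat gE_i=E_{i'}$ and $\hat gF_j=F_{j'}$,
and $i'<j'$ because the order of $I$ is lexicographic. By \eqref{eq:q},
\[
 |\langle z,E_i+F_j\rangle|
 =|\langle\hat gz,E_{i'}+F_{j'}\rangle|\le q(\hat gz).
\]
Taking the supremum gives $q(z)\le q(\hat gz)$, and $g^{-1}$ gives the
reverse inequality. Now apply \eqref{eq:norm}.

We prove (c) by induction on $\psi$, for all moves at once. The atomic case
follows from (b) and linearity, and connectives are immediate. Let
$\psi(\bar z)=\sup_{w\in B_R}\theta(\bar z,w)$. Given $w\in D\cap B_R$,
extend $g$ to the finitely many sites occurring in $w$. Then
$\hat gw\in B_R$ by (b), and the induction hypothesis gives
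\[
 \theta(\bar z,w)=\theta(\hat g\bar z,\hat gw)\le\psi(\hat g\bar z).
\]
Since $\theta$ is continuous and $D\cap B_R$ is dense in $B_R$, we obtain
$\psi(\bar z)\le\psi(\hat g\bar z)$. Again $g^{-1}$ gives the reverse
inequality. For $\inf$, reverse the inequalities.
\end{proof}

\subsection{Eventually constant sequences}

\begin{proposition}\label{prop:constant}
Let $\varphi(\bar x;\bar y)$ be a formula, and let
$(\bar a_\gamma)_{\gamma\in\Gamma}$ be tuples from $D$ with $\Gamma$
uncountable. There are distinct $\gamma_1,\gamma_2,\ldots\in\Gamma$ such
that, for every tuple $\bar b$ from $D$, the sequence
$\varphi(\bar a_{\gamma_n};\bar b)$ is eventually constant.
\end{proposition}
\begin{proof}
Expand the components of a tuple from $D$ in the basis, and let
$t_1<\dots<t_k$ be the sites that occur. The \emph{shape} of the tuple
consists of these expansions, with each site $t_l$ replaced by the number
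$l$, together with the list of the parts containing $t_1,\dots,t_k$. The
expansions are finite and their coefficients are rational, so there are
only countably many shapes.

Choose distinct $\gamma_1,\gamma_2,\dots$ such that the tuples
$\bar a_{\gamma_n}$ all have the same shape. Let $t_{n,1}<\dots<t_{n,k}$ be
the sites of $\bar a_{\gamma_n}$. Every sequence in a linear order has a
weakly monotone subsequence. After passing to a subsequence $k$ times, we
may assume that $(t_{n,l})_n$ is weakly monotone for each $l$.

Let $\bar b$ be a tuple from $D_S$, with $S$ finite. A weakly monotone
sequence is eventually below, eventually equal to, or eventually above any
given point. So for all large $n$ and every $l$, the sites $t_{n,l}$ and
$t_{n+1,l}$ compare in the same way with every point of $S$. For such $n$
the rules
\[
 g(t)=t\quad(t\in S),\qquad g(t_{n,l})=t_{n+1,l}\quad(1\le l\le k)
\]
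are consistent and define a strictly increasing map. Because the shapes
agree, $g$ is a move and $\hat g\bar a_{\gamma_n}=\bar a_{\gamma_{n+1}}$.
Also $\hat g\bar b=\bar b$. Lemma~\ref{lem:invariance}(c) gives
$\varphi(\bar a_{\gamma_n};\bar b)=\varphi(\bar a_{\gamma_{n+1}};\bar b)$.
\end{proof}

\subsection{NIP of the theory and two consequences}

\begin{theorem}[Khanaki--Poitevin]\label{thm:main}
In the pure Banach language, $\Th(Y)$ is NIP.
\end{theorem}
\begin{proof}
Suppose that, for some $\varphi(\bar x;\bar y)$ and $r<s$, the models of
$\Th(Y)$ contain $(r,s)$-shattered families of every finite size. Put
$\delta=(s-r)/5$. For each $n\ge1$, consider the sentence
\[
 \inf_{(\bar x_i),\,(\bar y_W)}\ \max\Bigl\{0,\
   \max_{i,W:\ i\in W}\bigl(s-\varphi(\bar x_i;\bar y_W)\bigr),\
   \max_{i,W:\ i\notin W}\bigl(\varphi(\bar x_i;\bar y_W)-r\bigr)\Bigr\},
\]
where $1\le i\le n$ and $W\subseteq\{1,\dots,n\}$. It vanishes in some
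model of $\Th(Y)$, hence in $Y$. Thus $Y$ contains
$(r+\delta,s-\delta)$-shattered families of every finite size.

Let $\Lambda$ be the set of nonempty finite subsets of $\mathbb R$. The
sets $\{\lambda\in\Lambda:\gamma\in\lambda\}$, for $\gamma\in\mathbb R$,
have the finite intersection property. Let $\cU$ be an ultrafilter
containing them. For each $\lambda$ choose an
$(r+\delta,s-\delta)$-shattered family
$(\bar a^\lambda_\gamma)_{\gamma\in\lambda}$ in $Y$, with witnesses
$\bar b^\lambda_V$ for $V\subseteq\lambda$. Put
$\bar a^\lambda_\gamma=\bar0$ for $\gamma\notin\lambda$. In $\YU$ define
\[
 \bar a_\gamma=[\bar a^\lambda_\gamma]\quad(\gamma\in\mathbb R),\qquad
 \bar b_W=[\bar b^\lambda_{W\cap\lambda}]\quad(W\subseteq\mathbb R).
\]
By \L o\'s's theorem, $(\bar a_\gamma)_{\gamma\in\mathbb R}$ is
$(r+\delta,s-\delta)$-shattered, with witnesses $\bar b_W$.

The formula $\varphi$ is uniformly continuous and $D$ is dense in each
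sort. We may therefore replace all the $\bar a_\gamma$ and $\bar b_W$ by
tuples from $D$, changing each value $\varphi(\bar a_\gamma;\bar b_W)$ by
at most $\delta$. Take $\gamma_1,\gamma_2,\dots$ from
Proposition~\ref{prop:constant}, and let $W=\{\gamma_2,\gamma_4,\dots\}$.
Then $\varphi(\bar a_{\gamma_n};\bar b_W)$ is at least $s-2\delta$ for even
$n$ and at most $r+2\delta$ for odd $n$. Since $r+2\delta<s-2\delta$, this
sequence is not eventually constant, a contradiction.
\end{proof}

\begin{corollary}[Polynomial bound]\label{cor:count}
For every $\varphi$ and $r<s$ there is an integer $d$ with the following
property. Given $\bar a_1,\dots,\bar a_n$ in any model of $\Th(Y)$, at most
$(n+1)^d$ sets $W\subseteq\{1,\dots,n\}$ have a witness as in
\eqref{eq:witness}.
\end{corollary}
\begin{proof}
Let $d$ be the bound from Theorem~\ref{thm:main}. By the Sauer--Shelah
lemma \cite{Sauer,Shelah}, any collection of more than
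$\sum_{k\le d}\binom nk$ subsets of $\{1,\dots,n\}$ cuts out every subset
of some set of size $d+1$. For the sets with a witness, this would give an
$(r,s)$-shattered family of size $d+1$. Their number is therefore at most
$\sum_{k\le d}\binom nk\le(n+1)^d$.
\end{proof}

\begin{corollary}[Bollob\'as's norms]\label{cor:additive}
For every $\varepsilon>0$, the space
$\ell_2(\mathbb N)\oplus\ell_2(\mathbb N)$ with the norm
$\h+\varepsilon q$ has an NIP complete theory.
\end{corollary}
\begin{proof}
The proof of Theorem~\ref{thm:main} uses two properties of $\Nrm$: it is
equivalent to $\h$, and it is a fixed continuous function of $\h$ and $q$.
The norm $\h+\varepsilon q$ has both.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY}
I.~Ben Yaacov.
Continuous and random Vapnik--Chervonenkis classes.
\emph{Israel J. Math.}, 173:309--333, 2009.

\bibitem{BBHU}
I.~Ben Yaacov, A.~Berenstein, C.~W. Henson, and A.~Usvyatsov.
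Model theory for metric structures.
In \emph{Model Theory with Applications to Algebra and Analysis, Vol.~2},
London Math. Soc. Lecture Note Ser. 350, pages 315--427.
Cambridge University Press, 2008.

\bibitem{EM}
A.~Ehrenfeucht and A.~Mostowski.
Models of axiomatic theories admitting automorphisms.
\emph{Fund. Math.}, 43:50--68, 1956.

\bibitem{Hodges}
W.~Hodges.
\emph{Model Theory}.
Cambridge University Press, 1993.

\bibitem{Kaye}
R.~Kaye.
\emph{Models of Peano Arithmetic}.
Oxford University Press, 1991.

\bibitem{KP}
K.~Khanaki and P.~Poitevin.
Separable models of an NIP Banach space theory.
arXiv:2611.33260, 2026.

\bibitem{L}
M.~Lupini.
Preprint on norm formulas in Banach spaces, 2026.
Cited here from the accounts in \cite{KP} and \cite{P}.

\bibitem{Morley}
M.~Morley.
Categoricity in power.
\emph{Trans. Amer. Math. Soc.}, 114:514--538, 1965.

\bibitem{P}
P.~Poitevin.
The norm formula in a Banach space and in its complete theory.
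arXiv:2611.15930, 2026.

\bibitem{Sauer}
N.~Sauer.
On the density of families of sets.
\emph{J. Combin. Theory Ser.~A}, 13:145--147, 1972.

\bibitem{Shelah}
S.~Shelah.
A combinatorial problem; stability and order for models and theories in
infinitary languages.
\emph{Pacific J. Math.}, 41:247--261, 1972.

\end{thebibliography}
\end{document}
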